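# Exact conditions for a selective response of composite semiconducting np-systems towards reducing gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Russ showed that a random mixture of sintered n- and p-grains can respond with opposite signs to certain pairs of reducing gases. Here the selectivity of this model is determined analytically. Two gases can be separated at low concentration if and only if their ratios of reaction factors $\alpha_p/\alpha_n$ differ. Adjusting the composition is enough, and np-bonds are not needed if both grain types can conduct simultaneously. For separation at all concentrations, a necessary and sufficient inequality is derived that covers every arrangement of the grains. A gas can be made invisible at all concentrations, to any accuracy, if and only if $\alpha_p/\alpha_n$ does not exceed an explicit value. Networks that reach these limits are constructed.

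## I. Introduction

The resistance of a nanocrystalline metal-oxide film is governed by the necks between its grains, so that percolation theory is a natural description of such gas sensors [1,2]. A reducing gas lowers the resistance of an n-type film and raises that of a p-type film. Savage et al. [3] used this competition in anatase–rutile mixtures that respond to CO but hardly to CH$_4$. Adjacent n- and p-regions have been used for the same purpose [4]. Recent measurements on another system with two competing channels show that the sign of the response can change with concentration [5], so a cancellation at low concentration need not persist.

The closest theoretical work is that of Russ [6], who introduced a two-component percolation model and simulated it for five compositions and seven pairs of reaction factors. Some gases produced responses of opposite sign, and the np-bonds were found necessary to reproduce the distinct experimental curves of the five compositions. To my knowledge, it has remained open which pairs of gases can be separated, whether a gas can be cancelled at all concentrations, and when selectivity itself requires np-bonds.

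In this paper, I answer these questions for the grain model of [6]. The tools are classical: the Dirichlet and Thomson principles [7], Cohn's sensitivity formula [8], and the representation of a two-component conductance by series elements connected in parallel [9,10]. The new results are the selectivity criteria and the networks that attain them. No simulations are used.

Section II describes the grains and bonds, and Section III the networks and the variational method. Section IV contains the results and their proofs. Section V discusses their scope.

## II. Microscopical picture

### Surface effects on n- and p-grains

In the model of [6], an n-grain has a core of electron density $N_D$ and an insulating shell of thickness $\lambda_n$. A p-grain has a core of hole density $N_A$ and a shell of thickness $\lambda_p$ with hole density $N_A^+>N_A$. A gas of surface density $N_r$ and reaction factors $\alpha_n,\alpha_p>0$ thins the shells to $\lambda_n(0)-y/2$ and $\lambda_p(0)-z/2$, where

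$$y=\frac{2\alpha_nN_r}{N_D},\qquad z=\kappa y,\qquad \kappa=\frac{\alpha_p}{\alpha_n}\,\frac{N_D}{N_A^+-N_A}.\tag{1}$$

Thus $y$ measures the concentration and $\kappa$ characterizes the gas. The *full range* of a gas ends when one of the shells disappears, at

$$Y(\kappa)=\min\{2\lambda_n(0),\,2\lambda_p(0)/\kappa\}.\tag{2}$$

A network *separates* gases A and B if $R>R(0)$ under A and $R<R(0)$ under B. This may be required for all sufficiently small $y>0$, or over the full range of each gas.

### Conductances of the bonds

Up to a common factor, a neck $e$ of diameter $\Delta_0$ has the conductance [6]

$$\begin{aligned}
g_e^{nn}&=N_D(d_e+y)^2, & d_e&=\Delta_0-2\lambda_n(0),\\
g_e^{pp}&=N_A^+\Delta_0^2-(N_A^+-N_A)(d_e+z)^2,\quad & d_e&=\Delta_0-2\lambda_p(0).
\end{aligned}\tag{3}$$

The grain diameters lie in closed intervals on which all $d_e>0$. Let $\delta_n$ be the smallest possible $d_e$ of an nn-bond. Let $\delta_p$ and $\delta_p'$ be the largest and smallest possible $d_e$ of a pp-bond.

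The np-bonds are either *cut* or *conducting*. A conducting np-bond has a conductance that is an increasing, twice differentiable function of $y$ with bounded second derivative. Its initial value and slope lie between positive constants. These bounds are uniform in the grain sizes, but the bonds may be arbitrarily weak. I call the nn- and np-bonds *n-controlled*.

Write $\gamma_e=g_e/g_e(0)$, and let $s_e=|\gamma_e'(0)|$ be the initial slope with respect to $y$ or $z$, respectively. Then $0<g_-\le g_e\le g_+$ and $0<s_-\le s_e\le s_+$ for suitable constants. For pp-bonds,

$$1-\gamma_e=s_ez\Big(1+\frac{z}{2d_e}\Big),\qquad \gamma_e\ge1-\frac{z}{2\lambda_p(0)}.\tag{4}$$

The inequality holds because $\gamma_e$ is concave and still positive at $z=2\lambda_p(0)$.

Every bond with $g_e\propto(d+y)^2$ and $d\ge\delta_n$ satisfies

$$\gamma_e-1\le s_e\int_0^y\Big(1+\frac{y'}{\delta_n}\Big)dy'=s_ey\Big(1+\frac{y}{2\delta_n}\Big),\tag{5a}$$

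$$1-\frac1{\gamma_e}\ge s_e\int_0^y\Big(1+\frac{y'}{\delta_n}\Big)^{-3}dy'=s_ey\,\frac{1+y/2\delta_n}{(1+y/\delta_n)^2},\tag{5b}$$

since both become equalities when $\delta_n$ is replaced by $d$. This covers all nn-bonds.

Reference [6] describes the np-channel as the overlap of the n-core with the p-grain, without giving a formula for its diameter. Both inequalities hold if this diameter is $\Delta_0-2\lambda_n$ or $\Delta_0-\lambda_n$.

One may instead intersect a core of radius $r=r_0+y/2<a$ with a sphere of radius $r_p$ at the lattice distance $a$. The overlap area then has the $r$-derivative $\pi r(a^2+r_p^2-r^2)/a^2$, which grows at most in proportion to $r$. As $2r_0\ge\delta_n$, (5a) holds for this choice too, provided that the overlap exists in air.

I assume (5a) for all n-controlled bonds. Inequality (5b) is used only where stated.

## III. Analytical calculations

### The systems

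A *network* is any finite arrangement of these bonds that connects two electrodes.

The *random film* of [6] is a cubic lattice of size $N\times N\times N_z$, with $N_z$ fixed and electrodes on two opposite side faces. Sites are occupied independently with probability $p$. The diameters are independent, and their distribution may depend on the grain type. To compare compositions, each site $i$ receives an independent uniform number $U_i\in(0,1)$, and its grain is of type n if $U_i\le p_n$. Raising $p_n$ then converts the grains one at a time.

Let $p_c$ be the site percolation threshold of the film. Let $q_c$ be its conduction threshold: the infimum of the site densities at which a film of unit bonds has conductance above some positive constant with probability tending to one as $N\to\infty$. The two thresholds are usually identified, but the proofs do not need this.

### The variational method

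The conductance $G=1/R$ is

$$G=\min_E\sum_e g_eE_e^2,\tag{6}$$

where $E$ runs over the voltage drops of potentials with values 0 and 1 on the electrodes.

For the *infinite film*, the sum denotes the expectation per lattice column. There $E$ runs over the mean-square closure of the drops of $x_i+\chi_i$, where $x_i$ is the coordinate along the field and $\chi$ is bounded and stationary. This is the standard formula for the quantity measured by random walks or on large samples [11,12].

The infinite film has $G>0$ for $p>q_c$. Indeed, $(x_i+\chi_i-\|\chi\|_\infty)/(N-1-2\|\chi\|_\infty)$, truncated to $[0,1]$, is a trial potential for the finite film. The energy of every $\chi$ therefore bounds the limiting mean conductance of finite films from above.

In both settings the admissible fields form a closed affine space, so the minimizer $E$ obeys

$$\sum_e g_eE_e(E_e'-E_e)=0\quad\text{for all admissible }E'.\tag{7}$$

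From now on $E$ is the minimizer in air. The power shares $w_e=g_e(0)E_e^2/G(0)$ sum to one, and

$$\frac{G}{G(0)}\le\sum_e w_e\gamma_e,\qquad \frac{G(0)}{G}\le\sum_e\frac{w_e}{\gamma_e}.\tag{8}$$

The first bound follows by inserting $E$ into (6). For the second, let $E'$ be the minimizer under gas. Equation (7) gives $G(0)=\sum g_e(0)E_eE_e'$, and the Cauchy–Schwarz inequality yields $G(0)^2\le G\sum g_e(0)E_e^2/\gamma_e$.

## IV. Results

### The threshold of a network

Define

$$S_n=\sum_{\text{n-controlled}}w_es_e,\qquad S_p=\sum_{pp}w_es_e,\qquad \kappa_0=\frac{S_n}{S_p}\in[0,\infty],\tag{9}$$

together with two functions that do not depend on the network:

$$\Lambda(\kappa,y)=\kappa\,\frac{1+\kappa y/2\delta_p}{1+y/2\delta_n},\qquad
M(\kappa,y)=\kappa\,\frac{(1+y/\delta_n)^2}{1+y/2\delta_n}\;\frac{1+\kappa y/2\delta_p'}{1-\kappa y/2\lambda_p(0)}.\tag{10}$$

Both equal $\kappa$ at $y=0$, and $M$ increases with $y$. The function $\Lambda$ increases, is constant, or decreases with $y$ according as $\kappa$ is above, equal to, or below

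$$\kappa_*=\delta_p/\delta_n.\tag{11}$$

I abbreviate $\Lambda_A=\Lambda(\kappa_A,Y(\kappa_A))$, and likewise $\Lambda_B$ and $M_B$.

**Theorem 1.** *For every network and every conducting infinite film,*

$$R/R(0)=1+(\kappa S_p-S_n)\,y+O(y^2),\tag{12}$$

*with a remainder bound independent of the network. For $0<y\le Y(\kappa)$, the resistance exceeds $R(0)$ if $\kappa_0<\Lambda(\kappa,y)$. Under (5b), it is below $R(0)$ if $\kappa_0>M(\kappa,y)$.*

*Proof.* The two bounds (8) agree to first order in $y$, which gives (12). Inserting (4) and (5a) into the first bound gives

$$\frac{G}{G(0)}\le1+y\Big(1+\frac{y}{2\delta_n}\Big)\big[S_n-S_p\Lambda(\kappa,y)\big].\tag{13}$$

Inserting (4) and (5b) into the second gives

$$\frac{G(0)}{G}\le1-y\,\frac{1+y/2\delta_n}{(1+y/\delta_n)^2}\big[S_n-S_pM(\kappa,y)\big].\qquad\square$$

A network with $\kappa_B<\kappa_0<\kappa_A$ therefore separates A and B at low concentration. Since $S_n+S_p\ge s_-$, the slope in (12) has magnitude at least $s_-|\kappa-\kappa_0|/(1+\kappa_0)$, whatever the size of the system.

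Conversely, separation always requires $\kappa_A>\kappa_B$. Otherwise, at equal $y$, every bond would conduct at least as well under A as under B.

### Reactions of random films to different gases

The next result shows that the composition can place the threshold anywhere.

**Theorem 2.** *Let $I$ be any nonempty open interval of positive numbers.*

*(a) If the np-bonds conduct and $p>q_c$, the infinite film has $\kappa_0\in I$ for a nonempty open interval of compositions $p_n$.*

*(b) If the np-bonds are cut and $p>2q_c$, then with probability tending to one as $N\to\infty$, the finite film has $\kappa_0\in I$ for some $p_n$.*

*(c) If the np-bonds are cut and $p<2p_c$, then with probability tending to one, no composition separates any pair of gases.*

*Proof.* All quantities refer to air. Fix $\kappa\in I$ and put $J_n=GS_n$ and $J_p=GS_p$. These are sums of $g_es_eE_e^2$ over the two classes of bonds, and $J_n+J_p\ge s_-G$. In a conducting film, $J_n-\kappa J_p$ is negative at $p_n=0$ and positive at $p_n=1$. We must show that it cannot jump across zero.

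(a) The conducting bonds and the admissible fields are the same for all compositions. Let $(g,E)$ and $(g',E')$ belong to $p_n$ and $p_n'$. Using (7) for both,

$$\sum g_e'(E_e'-E_e)^2=\sum(g_e-g_e')E_e(E_e'-E_e).$$

Hence $\|E'-E\|\le\|(g-g')E\|/g_-$ in the mean-square norm. As $p_n'\to p_n$, each bond almost surely ends up with the type that it has at $p_n$. By dominated convergence $E'\to E$, so $J_n$ and $J_p$ are continuous in $p_n$.

At some composition, therefore, $J_n=\kappa J_p$. There $J_p>0$ and $\kappa_0=\kappa$, and $\kappa_0\in I$ holds in a neighborhood.

(b) For $p_n\ge1/2$ all grains with $U_i\le1/2$ are of type n. For $p_n\le1/2$ all grains with $U_i>1/2$ are of type p. Both sets have density $p/2>q_c$. Thus, with probability tending to one, $G\ge c>0$ for all compositions at once. A linear trial potential gives $G\le2g_+N_z$.

Now delete one grain, and let $V^\circ\in[0,1]$, $E^\circ$ and $G^\circ$ describe the remaining film. By symmetry, the deleted site may be taken to lie at distance at least $\rho=\lfloor(N-1)/2\rfloor$ from the electrode at potential 1. Let $r$ be the in-plane maximum-norm distance from this site. Use the standard logarithmic cutoff: $\zeta=0$ for $r\le1$, $\zeta=\ln r/\ln\rho$ for $1\le r\le\rho$, and $\zeta=1$ beyond.

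The potential $\min(V^\circ,\zeta)$ has the correct electrode values and vanishes at the deleted site and its neighbors. Its squared drop on any bond is at most the sum of those of $V^\circ$ and $\zeta$. Using it in the complete film gives

$$G-G^\circ\le g_+N_z\sum_{r=1}^{\rho-1}\frac{4(2r+1)}{r^2\ln^2\rho}=O\Big(\frac1{\ln N}\Big).\tag{14}$$

On the other hand, (7) for the reduced film gives

$$G-G^\circ=\sum_{\text{remaining}}g_e(E_e-E_e^\circ)^2+\sum_{\text{deleted}}g_eE_e^2.$$

By the Cauchy–Schwarz inequality, the deletion thus changes each of $J_n$ and $J_p$ by at most

$$s_+\Big[G-G^\circ+2\sqrt{G(G-G^\circ)}\Big]=O\big((\ln N)^{-1/2}\big).$$

The films before and after the conversion of a grain coincide once that grain is deleted. So $J_n-\kappa J_p$ moves in steps that tend to zero uniformly. At the step where it changes sign it is $o(1)$, while $J_n+J_p\ge s_-c$. Hence $\kappa_0=\kappa+o(1)$ at that composition.

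(c) Both sets used in (b) are now subcritical. Subcritical connection probabilities decay exponentially on quasi-transitive graphs, which include these slabs [13]. With probability tending to one, neither set joins the electrodes. At each composition at most one grain type then carries current, and responses of opposite sign are impossible. $\square$

Theorems 1 and 2 give the first criterion: **a random film with conducting np-bonds and $p>q_c$ can be tuned to separate two gases at low concentration if and only if their ratios $\alpha_p/\alpha_n$ differ.**

Without np-bonds, the same holds for large samples with $p>2q_c$. In [6], both grain types were found to percolate at $p=0.8$, $p_n=0.5$ and $N_z=9$, which indicates that those films are in this regime. A monolayer, with $p_c\approx0.59$, always needs the np-bonds.

The theorems also apply beyond low concentration. Under (5b), choosing $I=(M_B,\min\{\kappa_A,\Lambda_A\})$ gives separation over the full range whenever this interval is nonempty.

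As an example, take the gases $(\alpha_n,\alpha_p)=(0.3,1)$ and $(1,0.3)$ of [6]. The parameters used there are $\langle D\rangle=\sqrt2a=100$ nm, diameters within $\pm0.3a$ of the mean, $N_D=3.5\cdot10^{-3}\,\mathrm{nm}^{-3}$ and $\lambda_n(0)=10$ nm. The necks lie between about 34.75 and 98.45 nm, and $N_A^+/N_A\approx33.4$. For the two p-materials whose selectivity was simulated, the formulas give:

| $N_A$ (nm$^{-3}$) | $\lambda_p(0)$ (nm) | $\kappa_B$ | $M_B$ | $\Lambda_A$ | $\kappa_A$ |
|---|---|---|---|---|---|
| $1.4\cdot10^{-4}$ | 16.5 | 0.232 | 2.07 | 2.25 | 2.57 |
| $2.9\cdot10^{-4}$ | 11.5 | 0.112 | 0.45 | 0.88 | 1.24 |

In both cases $M_B<\Lambda_A<\kappa_A$. An interval of compositions therefore separates these gases at all concentrations, for every thickness and every $p>q_c$.

### Optimal selectivity over the full range

We now allow every arrangement of the grains, with conducting np-bonds available. A gas is called *suppressible* if networks exist for which $|R/R(0)-1|$ is arbitrarily small, uniformly over its full range.

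**Theorem 3.**

*(a) A network that separates A and B over the full range exists if and only if*

$$\kappa_A>\max\{\kappa_B,\Lambda_B\}.\tag{15}$$

*For $\kappa_B\le\kappa_*$ this is simply $\kappa_A>\kappa_B$.*

*(b) A gas is suppressible if and only if $\kappa\le\kappa_*$.*

*(c) Suppose that all n-grains have one size and all p-grains have one size. Separation over the full range is possible without np-bonds if and only if*

$$\min\{\kappa_A,\Lambda_A\}>\max\{\kappa_B,\Lambda_B\}.\tag{16}$$

*The np-bonds are thus indispensable exactly for the pairs with $\Lambda_A\le\kappa_B<\kappa_A$.*

*Proof.*

**Step 1: necessity in (a) and (b).** If A raises the resistance, (12) gives $\kappa_0\le\kappa_A$. If B lowers it at the end of its range, (13) gives $\kappa_0>\Lambda_B$. Together with $\kappa_A>\kappa_B$, this is (15).

For (b), take a sequence of networks whose response tends to zero, and pass to a subsequence on which $S_n$ and $S_p$ converge. The remainder in (12) is uniform, so the limits obey $S_n=\kappa S_p$. They also obey $S_n+S_p\ge s_-$, so $S_p>0$. The limit of (13) then gives $\Lambda(\kappa,y)\le\kappa$, that is, $\kappa\le\kappa_*$.

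**Step 2: networks without np-bonds.** From here on, use only grains whose nn- and pp-bonds have $d_e=\delta_n$ and $d_e=\delta_p$. Their normalized conductances are

$$u=(1+y/\delta_n)^2,\qquad v=1+\beta-\beta(1+z/\delta_p)^2,\tag{17}$$

where $\beta=(N_A^+-N_A)\delta_p^2/g^{pp}(0)>0$.

Without np-bonds, the two subnetworks are in parallel. Then $G/G(0)$ is a weighted mean of $u$ and $v$, and (13) is an equality. Separation is equivalent to $\kappa_0>\Lambda(\kappa_B,y)$ and $\kappa_0<\Lambda(\kappa_A,y)$ throughout the respective ranges.

These conditions imply $\kappa_B\le\kappa_0\le\kappa_A$ and $\Lambda_B<\kappa_0<\Lambda_A$. With $\kappa_A>\kappa_B$, this gives (16). Conversely, $\Lambda$ is monotone in $y$, so any $\kappa_0$ strictly between the two sides of (16) works. Such a value is obtained from suitable numbers of pure n-rows and pure p-rows.

If $\kappa_A\ge\kappa_*$, then $\Lambda_A\ge\kappa_A$ and (16) coincides with (15). If $\kappa_B<\kappa_A<\kappa_*$, then (15) holds and (16) reduces to $\kappa_B<\Lambda_A$. It remains to prove sufficiency in (a) for this second case, and sufficiency in (b).

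**Step 3: a conductance function that cancels a gas exactly.** Prescribe $0<\kappa_0\le\kappa_*$, and put

$$k=\frac{\kappa_0}{\kappa_*},\qquad \eta=\frac{\beta k(1-k)}{1+\beta k},\qquad \mu=\frac{\beta k-\eta}{1+\beta k}.$$

Then $\eta\ge0$ and $0<\mu<1$. Define

$$h=\mu u+(1-\mu)v,\qquad F=\left(\frac{\eta\sqrt u+\sqrt h}{1+\eta}\right)^2.\tag{18}$$

This is the square-root mixing rule [14], applied to the n-material and a parallel blend of both materials.

For the gas $\kappa=\kappa_0$, with $t=y/\delta_n$,

$$h=1+2t\,[\mu-(1-\mu)\beta k]+t^2[\mu-(1-\mu)\beta k^2].$$

The first bracket is $-\eta$. Since $1-\mu=(1+\eta)/(1+\beta k)$, the second is $-\eta+\eta(1+\eta)=\eta^2$. Hence $h=(1-\eta t)^2$. As $h>0$ throughout the range, $\sqrt h=1-\eta t$ there. With $\sqrt u=1+t$, we obtain $F=1$ at every concentration.

For a gas with $\kappa<\kappa_0$, we have $h>(1-\eta t)^2$ and hence $F>1$. A gas with $\kappa>\kappa_0$ has a range contained in that of $\kappa_0$, and on it $\sqrt h<1-\eta t$, so $F<1$. The initial slope is

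$$\frac{dF}{dy}\Big|_{y=0}=-\frac{2\beta(\kappa-\kappa_0)}{\delta_p(1+\beta k)}.$$

For each $\kappa\ne\kappa_0$, the quotient $(F-1)/y$ therefore has the sign of $\kappa_0-\kappa$ and is bounded away from zero over the full range.

**Step 4: realization by grains.** Consider a straight row of $L$ grains, consisting of an n-segment followed by a p-segment. Choose the segments so that the n-part has, as nearly as possible, the share $f$ of the resistance in air. The row contains at most one np-bond, so its normalized conductance is

$$H_f=\Big(\frac fu+\frac{1-f}v\Big)^{-1}$$

up to an error $O(y/L)$. Such rows can be placed side by side on the cubic lattice, with empty sites between them. By choosing their numbers, any weighted mean of finitely many $H_f$ is realized with an error below an arbitrarily small multiple of $y$. Note that $H_1=u$ and $H_0=v$.

When the square in (18) is expanded, the only term not yet of this form is $\sqrt{uh}$. For an angle $\theta$, put $f=(1-\mu)\cos^2\theta$. Substituting the definition of $h$ shows that

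$$K(\theta)\equiv\frac{uh}{h\cos^2\theta+u\sin^2\theta}=\frac{\mu u+(1-\mu)\sin^2\theta\,H_f}{1-f},\tag{19}$$

which is a weighted mean of $H_1$ and $H_f$. The Fourier series of the Poisson kernel gives

$$K(\theta)=\sqrt{uh}\,\Big(1+2\sum_{l\ge1}\varepsilon^l\cos2l\theta\Big),\qquad \varepsilon=\frac{\sqrt u-\sqrt h}{\sqrt u+\sqrt h}.$$

Averaging over the angles $\theta_j=\pi j/m$, $j=0,\dots,m-1$, removes every $l$ that is not a multiple of $m$. The function

$$F_m=\frac1{(1+\eta)^2}\Big[\eta^2u+h+\frac{2\eta}m\sum_{j=0}^{m-1}K(\theta_j)\Big]\tag{20}$$

is thus a weighted mean of row conductances, and

$$F_m-F=\frac{4\eta\sqrt{uh}}{(1+\eta)^2}\,\frac{\varepsilon^m}{1-\varepsilon^m}.$$

Since $4\eta\sqrt{uh}\le(\eta\sqrt u+\sqrt h)^2$, it follows that

$$\Big|\frac{F_m}F-1\Big|\le\frac{|\varepsilon|^m}{1-|\varepsilon|^m}.\tag{21}$$

On the range of any gas, $\varepsilon=O(y)$ and $\max|\varepsilon|<1$. Hence $(F_m-F)/y\to0$ uniformly, and finite networks approximate $F$ in the same sense.

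Taking for $\kappa_0$ the gas to be suppressed proves (b). Taking $\kappa_B<\kappa_0<\kappa_A$ and using the last statement of Step 3 completes (a), and with it (c). $\square$

The convergence in (21) is fast. Take the second material of the table, grains of diameter 100 nm and the gas $\alpha_n=\alpha_p=1$. Then $\kappa_*\approx0.94$, $k\approx0.40$, $\beta\approx0.80$ and $|\varepsilon|<0.195$. With $m=5$, the design (20) needs only four kinds of long rows. It keeps the resistance constant to within $3\cdot10^{-4}$ over a range in which that of a pure n-film falls by 49%.

If this gas is taken as A, then $\Lambda_A\approx0.90\,\kappa_A$. The np-bonds are needed only when $\kappa_B$ lies within about 10% of $\kappa_A$.

When the grain sizes can be chosen, there is a simpler design. Matching them so that $\delta_p=\kappa\delta_n$ gives $\eta=0$. Every network of these two sizes with no np-bonds and $\kappa_0=\kappa$ is then exactly blind to the gas $\kappa$. By Theorem 2(b), large random mixtures with $p>2q_c$ come arbitrarily close to this condition.

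## V. Summary, Conclusions and Outlook

The selectivity found numerically in [6] holds at low concentration for every pair of gases with different $\alpha_p/\alpha_n$. By (12), this ratio is fixed, up to a gas-independent factor, by the initial slopes of a pure p-film and a pure n-film. Measurements on the two pure materials therefore predict which gases a mixture can separate.

Over the full range, (15) is the exact limit for all arrangements of the grains, and $\kappa\le\kappa_*$ is the exact condition for cancelling a gas. Only the ratio $z/y$ enters these criteria, so they are unaffected by a nonlinear relation between surface and volume concentration.

The np-bonds are needed for selectivity in random films with $p<2p_c$ and, for fixed grain sizes, for the close pairs of Theorem 3(c). Low-concentration selectivity for $p>2q_c$ does not require them. This is compatible with the observation in [6] that they are needed to obtain five distinct curves for five compositions.

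The results rest on the shell model (1)–(3) with ohmic bonds. Rectifying contacts, and bonds that are closed in air and open only under gas, are not covered. In Theorem 2(b) the suitable composition may depend on the sample, whereas in Theorem 2(a) it does not. I have not shown that $\kappa_0$ is monotone in $p_n$. It also remains open how closely a purely random film with conducting np-bonds can approach the limit (15).

## References

[1] M. Ulrich, A. Bunde and C.-D. Kohl, Appl. Phys. Lett. **85**, 242 (2004).

[2] J. Dräger, S. Russ, T. Sauerwald, C.-D. Kohl and A. Bunde, J. Appl. Phys. **113**, 223701 (2013).

[3] N. Savage et al., Sens. Actuators B **79**, 17 (2001).

[4] C. Sun, G. Maduraiveeran and P. Dutta, Sens. Actuators B **186**, 117 (2013).

[5] N. Alkazaz, R. Zierold and P. Huber, arXiv:2611.22877.

[6] S. Russ, Phys. Rev. E **90**, 022141 (2014); arXiv:1308.6442.

[7] P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, 1984).

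[8] R. M. Cohn, Proc. Am. Math. Soc. **1**, 316 (1950).

[9] D. J. Bergman, Phys. Rep. **43**, 377 (1978).

[10] G. W. Milton, J. Appl. Phys. **52**, 5294 (1981).

[11] A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[12] A. Faggionato, arXiv:2108.11258.

[13] T. Antunović and I. Veselić, J. Stat. Phys. **130**, 983 (2008).

[14] J. R. Birchak, C. G. Gardner, J. E. Hipp and J. M. Victor, Proc. IEEE **62**, 93 (1974).
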